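\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{system}{System}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

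\begin{document}

\title{A short proof of Batchelor's law for passive scalars\\
advected by the stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batchelor's law of 1959 says that a weakly diffusive scalar, stirred by a smooth flow and
replenished at large scales, carries variance of order $\log N$ below wavenumber $N$.
Bedrossian, Blumenthal and Punshon-Smith proved this cumulative law for the 2D Navier--Stokes
and 3D hyperviscous Navier--Stokes equations with nondegenerate stochastic forcing. Their proof
rests on three earlier papers on Lagrangian chaos and scalar mixing.

We give a direct proof of their theorem, including all moments and the estimates in the
dissipative range. No result on Lagrangian chaos or scalar mixing is assumed. The main step is an
$L^2$ spectral gap for the averaged two-point solution operator, uniform in the diffusivity. It
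follows from an explicit positive commutator for $2d$ shear flows, Girsanov's theorem, and the
energy inequality for the fluid.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A dye injected at large scales into a moving fluid is drawn into finer and finer filaments until
molecular diffusion erases them. A standard model for this process on
$\T^d=(\R/2\pi\Z)^d$, $d=2,3$, is
\begin{equation}\label{eq:scalar}
\partial_t g_t+u_t\cdot\nabla g_t-\kappa\Delta g_t=b\,\dot\beta_t .
\end{equation}
Here $u_t$ is a random incompressible velocity, $\kappa>0$ is small, $b$ is a fixed mean-zero
function, and $\beta_t$ is a Brownian motion independent of the velocity. Batchelor
\cite{Batchelor} argued that a smooth flow moves scalar variance to high wavenumbers
exponentially fast. In the steady state, every octave below the diffusive wavenumber
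$\kappa^{-1/2}$ should then hold about the same variance. Summing over octaves gives the
\emph{cumulative Batchelor spectrum}
\begin{equation}\label{eq:prediction}
\E\|\Pi_{\le N}g\|_{L^2}^2\approx\chi\log N\quad\text{for }1\ll N\le\kappa^{-1/2},
\qquad \chi:=\|b\|_{L^2}^2,
\end{equation}
where $\Pi_{\le N}$ is the projection onto wavenumbers $|k|\le N$.

Bedrossian, Blumenthal and Punshon-Smith \cite[Theorem 1.3]{BBPS} proved \eqref{eq:prediction}
when $u_t$ solves the stochastic Navier--Stokes equations at a fixed Reynolds number. The aim of
this paper is a short proof of that theorem, starting from well-posedness of the fluid equations.

\subsection{Review of earlier proofs}\label{sec:review}

The difficulty in \eqref{eq:prediction} is the upper bound. In \cite{BBPS} it is deduced from
almost-sure exponential mixing, uniform in $\kappa$, which is reached in three stages.
\begin{itemize}
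\item In \cite{BBPSchaos}, an infinite-dimensional form of Furstenberg's criterion shows that the
Lagrangian flow has a positive Lyapunov exponent.
\item In \cite{BBPSmix}, spectral theory for a twisted Markov semigroup turns this exponent into a
drift condition for pairs of nearby particles. Geometric ergodicity of the two-point motion
follows, and it implies mixing as in \cite{DKK}.
\item In \cite{BBPSdiff}, this construction is shown to survive the singular perturbation
$\kappa>0$.
\end{itemize}

The theory has since been extended in several directions. Cooperman and Rowan treated degenerate
forcing at $\kappa=0$ \cite{CRmix} and obtained lower bounds on thin Fourier annuli \cite{CRmass}.
Bedrossian, Flynn and Punshon-Smith \cite{BFPS} proved decay in a negative Sobolev space with no
loss of derivatives, assuming spectral information on a twisted semigroup. Agresti, Cooperman and
Flynn \cite{ACF} showed that such decay persists under small diffusion, which gives another route
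through the third stage. As far as we know, all existing proofs for Navier--Stokes start from
Lagrangian chaos.

More direct arguments exist for special velocity fields. The closest to ours are those of
Navarro-Fern\'andez and Seis \cite{NFS} and of Luo, Tang and Zhao \cite{LTZ}. The first applies
hypocoercivity to the Eulerian two-point equation of a randomly translated cellular flow. The
second treats white-in-time velocities with a Poincar\'e-type inequality on the Fourier lattice.
Both work with an explicit closed equation for second moments. Batchelor's law with a
deterministic source is proved for strong alternating shears in \cite{LM,BC}. For independent
random diffeomorphisms that are coexpanding on average, DeWitt and Dolgopyat \cite{DD} study
spectral gaps on Sobolev spaces, including $L^2$.

\subsection{Bypassing Lagrangian chaos}\label{sec:idea}

Let $S_t$ be the solution operator of \eqref{eq:scalar} without the source. We show that the
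operator norm of $\E[S_t\otimes S_t]$ decays exponentially on mean-zero functions in $L^2$. Each
$S_t\otimes S_t$ is a contraction of a Hilbert space. An average of contractions has norm close to
one only if most of them send some unit vector $\rho$ to nearly the same unit vector. We exclude
this in two steps.

\subsubsection{A positive commutator}
We write down $2d$ shear flows $v_j$ and bounded operators $J_j$ such that
\[
\sum_j\,[v_j\cdot\nabla,J_j]\ge\tfrac12\quad\text{on mean-zero functions.}
\]
So, whatever $\rho$ is, a short push by one of the shears changes one of the bounded quadratic
forms $\brak{J_j\rho,\rho}$ by a definite amount. The effect of diffusion on these forms is
controlled by the loss of $L^2$ norm. This is why uniformity in $\kappa$ needs no separate argument.

Positive commutators go back to Mourre \cite{Mourre}. Obtaining a spectral gap from the action of
shears on the Fourier lattice is the idea behind the expanders of Margulis and Gabber--Galil
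\cite{GG}. The link between almost invariant vectors in a tensor square and invariant states
belongs to Bekka's theory of amenable representations \cite{Bekka}. These works suggested the
argument, but none of their results is used.

\subsubsection{Pushing the fluid without changing its future}
Since the forcing is nondegenerate, each push can be inserted into a Navier--Stokes trajectory at
bounded Girsanov cost, in such a way that the final velocity is exactly unchanged. This is a
nonlinear version of the device behind the Bismut--Elworthy--Li formula \cite{EL,FM}. Because the
future of the fluid is unaffected, the resulting contraction can be iterated. For the iteration we
borrow the weighted norm of Hairer and Mattingly \cite{HM}.

\subsection{Main results}\label{sec:results}

We work in the setting of \cite{BBPS}. The viscosity $\nu>0$ is arbitrary and fixed.

\begin{system}[2D Navier--Stokes]\label{sys:2d}
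On $\T^2$,
\[
\partial_tu_t+u_t\cdot\nabla u_t+\nabla p_t=\nu\Delta u_t+Q\dot W_t,\qquad\Div u_t=0 .
\]
\end{system}

\begin{system}[3D hyperviscous Navier--Stokes]\label{sys:3d}
On $\T^3$, with a fixed $\nu'\ge0$,
\[
\partial_tu_t+u_t\cdot\nabla u_t+\nabla p_t=\nu'\Delta u_t-\nu\Delta^2u_t+Q\dot W_t,
\qquad\Div u_t=0 .
\]
\end{system}

All velocity fields are mean-zero and divergence free, and $W_t$ is a cylindrical Wiener process
on the $L^2$ space of such fields.

\begin{assumption}\label{ass:noise}
The operator $Q$ is diagonal in the real Fourier basis. Its eigenvalues at wavenumber $k\neq0$ are
comparable to $|k|^{-\alpha}$, for some $\alpha>5d/2$.
\end{assumption}

Fix $\sigma\in(\alpha-2(d-1),\alpha-\frac d2)$ and let $\Hbf$ be the space of $H^\sigma$ velocity
fields. Note that $\sigma>\frac d2+1$. Let $L^2_0$ be the space of real mean-zero functions in
$L^2(\T^d)$. For each $\kappa>0$, the process $(u_t,g_t)$ has a unique stationary measure
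$\mu^\kappa$ on $\Hbf\times L^2_0$; see Section~\ref{sec:stationary}. Implicit constants may depend
on the parameters of the fluid, but not on $\kappa$, $N$ or $t$.

\subsubsection{The cumulative Batchelor spectrum}

\begin{theorem}[Batchelor's law]\label{thm:batchelor}
Consider System \ref{sys:2d} or \ref{sys:3d} under Assumption \ref{ass:noise}, and let
$b\in L^2_0$ be nonzero. There is $N_0\ge2$, depending only on $b$ and the fluid, such that for all
$\kappa\in(0,\frac14]$ and $p\in[1,\infty)$,
\begin{equation}\label{eq:inertial}
\big(\E_{\mu^\kappa}\|\Pi_{\le N}g\|_{L^2}^{2p}\big)^{1/p}\approx_p\chi\log N
\qquad\text{whenever }N_0\le N\le\kappa^{-1/2}.
\end{equation}
The implicit constants here do not depend on $b$. If $b$ is smooth, then for
$0\le s\le\sigma-\frac d2-1$,
\begin{equation}\label{eq:dissipative}
\big(\E_{\mu^\kappa}\|g\|_{H^s}^{2p}\big)^{1/p}\lesssim_{p,s,b}\kappa^{-s}|\log\kappa| .
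\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{BBPS}, where $b$ is smooth and $s<\sigma-\frac{3d}2-1$. The case
$b\in L^2$ was left open in \cite[Remark 1.4]{BBPS}. It requires no extra work here. Averaged
mixing estimates for $L^2$ data have been obtained in the meantime in \cite{CRmix,BFPS,NFS,ACF}, so
the contribution of this paper is the proof.
\end{remark}

\subsubsection{A spectral gap for two-point correlations}

Let $\Hc=L^2_0\otimes L^2_0$. This is the space of real $\rho(x,y)\in L^2(\T^d\times\T^d)$ with mean
zero in each variable separately. Let
\[
V(u)=\|\nabla u\|_{L^2}^2\quad(d=2),\qquad V(u)=\|u\|_{L^2}^2\quad(d=3),
\]
and write $\E_u$ for the expectation when $u_0=u$.

\begin{theorem}[Two-point spectral gap]\label{thm:gap}
Consider System \ref{sys:2d} or \ref{sys:3d} under Assumption \ref{ass:noise}. There is
$\gamma\in(0,1]$ such that for all $\kappa>0$, $u\in\Hbf$ and $t\ge0$,
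\begin{equation}\label{eq:gap}
\big\|\E_u[S_t\otimes S_t]\big\|_{\Hc\to\Hc}\lesssim(1+V(u))\,e^{-\gamma t}.
\end{equation}
In particular, for all $f,h\in L^2_0$,
\begin{equation}\label{eq:correlation}
\E_u\brak{S_tf,h}^2\lesssim(1+V(u))\,e^{-\gamma t}\|f\|_{L^2}^2\|h\|_{L^2}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The only result on fluids that we quote is Proposition \ref{prop:wp}, which is needed to state the
theorems. The other tools are textbook ones: Sobolev product estimates, energy estimates for linear
parabolic equations, and stochastic calculus. The proof uses no particle trajectories, Lyapunov
exponents, Malliavin calculus or exponential moments of the velocity.
\end{remark}

\subsection{Limitations and open problems}

The proof uses the forcing of all Fourier modes in Lemma \ref{lem:coupling}. It therefore does not
cover the finite-rank forcing of \cite{CRmix}, and it would be interesting to know whether
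\eqref{eq:gap} holds there. We do not discuss the finite-dimensional fluid models or the
$\kappa=0$ limit studied in \cite{BBPS}. Mode-by-mode versions of \eqref{eq:prediction} are also
outside the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

We normalize Lebesgue measure to have mass one, so that $e_k(x)=e^{\ii k\cdot x}$ is an orthonormal
basis. Without subscripts, $\|\cdot\|$ and $\brak{\cdot,\cdot}$ refer to $L^2(\T^d)$ or
$L^2(\T^{2d})$. For mean-zero $f$ we use the norms $\|f\|_{H^r}^2=\sum_k|k|^{2r}|\hat f(k)|^2$, which
increase with $r$. In this notation $V(u)=\|u\|_{H^{3-d}}^2$.

\subsection{Fluid models}

Let $A=-\nu\Delta$ if $d=2$ and $A=-\nu'\Delta+\nu\Delta^2$ if $d=3$. Let $B(u,v)$ be the Leray
projection of $u\cdot\nabla v=\Div(u\otimes v)$. Both systems have the mild form
\begin{equation}\label{eq:mild}
u_t=e^{-tA}u_0-\int_0^te^{-(t-\tau)A}B(u_\tau,u_\tau)\,\dee\tau+Z_t,\qquad
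Z_t=\int_0^te^{-(t-\tau)A}Q\,\dee W_\tau .
\end{equation}

\begin{proposition}[Standard; see \cite{KS,DPZerg,FM}]\label{prop:wp}
For every $u_0\in\Hbf$, equation \eqref{eq:mild} almost surely has a unique solution in
$C([0,\infty);\Hbf)$. The solution is an adapted, measurable function of $(u_0,W)$. It defines a
Markov process on $\Hbf$ with a unique stationary measure $\mu$.
\end{proposition}

Uniqueness in \eqref{eq:mild} holds separately for each path $Z$, by Gr\"onwall's inequality.
Uniqueness of $\mu$ will only be used to speak of \emph{the} stationary measure.

Set $\sigma_*=\alpha-\frac12$, so that $\sigma<\sigma_*<\alpha$. For $0<t\le2$ we have
\begin{align}
\|e^{-tA}B(u,v)\|_{H^{r+1/4}}&\lesssim_r t^{-7/8}\|u\|_{H^r}\|v\|_{H^r}
\qquad(r\ge3-d),\label{eq:B1}\\
\|e^{-tA}B(u,v)\|_{H^{\alpha}}&\lesssim t^{-3/4}\|u\|_{H^{\sigma_*}}\|v\|_{H^{\sigma_*}}.
\label{eq:B2}
\end{align}
Indeed, $e^{-tA}$ gains $l$ derivatives at the cost of a factor $t^{-l/(2d-2)}$. Also,
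multiplication maps $H^r\times H^r$ to $H^{r'}$ if $r\ge0$, $r'\le r$ and $r'<2r-\frac d2$. For
\eqref{eq:B1}, take $r'=r-\frac12$ if $d=2$ and $r'=r-2$ if $d=3$. For \eqref{eq:B2}, take
$r'=r=\sigma_*$.

\subsection{Lyapunov function and moment estimates}

The following estimates are classical. We include the proof to cover both systems.

\begin{lemma}\label{lem:moments}
For every integer $p\ge1$ there are $C_p,q>0$ such that, for all $u\in\Hbf$,
\begin{align}
\E_uV(u_t)^p&\le e^{-\nu t}V(u)^p+C_p,\label{eq:drift}\\
\E_u\sup_{1\le t\le2}\|u_t\|_{H^{\sigma_*}}^p&\le C_p(1+V(u))^q.\label{eq:smoothing}
\end{align}
Almost surely $(u_t)\in C([1,2];H^{\sigma_*})$. Moreover,
$\int\|u\|_{H^{\sigma_*}}^p\,\dee\mu<\infty$.
\end{lemma}

\begin{proof}
In the inner product of $H^{3-d}$ we have $\brak{B(u,u),u}_{H^{3-d}}=0$ and
$\brak{Au,u}_{H^{3-d}}\ge\nu V(u)$. By It\^o's formula,
$\dee V\le(C-2\nu V)\,\dee t+\dee\mathsf m_t$, where $\mathsf m$ is a local martingale with
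$\dee[\mathsf m]_t\le CV\dee t$. The drift of $V^p$ is therefore at most $-\nu V^p$ plus a constant.
After localization this gives \eqref{eq:drift}, and the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{eq:supV}
\E_u\sup_{t\le2}V(u_t)^p\lesssim_p1+V(u)^p .
\end{equation}

Next, with the Hilbert--Schmidt norm taken from $L^2$ to $H^{\sigma_*}$,
\[
\int_0^2t^{-1/4}\|e^{-tA}Q\|_{\mathrm{HS}}^2\,\dee t
\lesssim\sum_{k\ne0}|k|^{-1-\frac32(d-1)}<\infty .
\]
By the factorization method \cite[Section 5.3]{DPZ}, $Z$ is then a Gaussian element of
$C([0,2];H^{\sigma_*})$. Hence $Z^*=\sup_{t\le2}\|Z_t\|_{H^{\sigma_*}}$ has all moments.

Let $3-d\le r<r'\le\min(r+\frac14,\sigma_*)$ and $0\le t_0<t_1\le1$, and suppose that
$(u_t)\in C([t_0,2];H^r)$. For $t\ge t_0$,
\[
u_t=Z_t+e^{-(t-t_0)A}(u_{t_0}-Z_{t_0})-\int_{t_0}^te^{-(t-\tau)A}B(u_\tau,u_\tau)\,\dee\tau .
\]
So \eqref{eq:B1} shows that $(u_t)\in C([t_1,2];H^{r'})$, with
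\[
\sup_{[t_1,2]}\|u_t\|_{H^{r'}}\lesssim_{r,t_1-t_0}1+Z^*+\sup_{[t_0,2]}\|u_t\|_{H^r}^2 .
\]
Finitely many such steps lead from $r=3-d$ to $\sigma_*$, and so \eqref{eq:supV} implies
\eqref{eq:smoothing}.

Finally, stationarity and \eqref{eq:drift} give
$\int\min(V^p,n)\,\dee\mu\le\int\min(e^{-\nu t}V^p+C_p,n)\,\dee\mu$. Letting $t\to\infty$ and then
$n\to\infty$, we get $\int V^p\,\dee\mu\le C_p$. The last claim follows by integrating
\eqref{eq:smoothing} against $\mu$.
\end{proof}

\subsection{Solution operators and the stationary measure}\label{sec:stationary}

For a vector field $v$, write $L_v=v\cdot\nabla$. Given a continuous path $(u_t)$ in $\Hbf$, let
$S_{t,\tau}$ be the solution operator on $L^2_0$ of $\partial_tf+L_{u_t}f=\kappa\Delta f$ from time
$\tau$ to time $t$, and let $S_t=S_{t,0}$. The energy identity reads
\begin{equation}\label{eq:energy}
\|S_tf\|^2+2\kappa\int_0^t\|\nabla S_\tau f\|^2\,\dee\tau=\|f\|^2 .
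\end{equation}
In particular $\|S_tf\|\le e^{-\kappa t}\|f\|$.

The contraction $\Sc_t=S_t\otimes S_t$ of $\Hc$ is the solution operator of
\begin{equation}\label{eq:twopoint}
\partial_t\rho+u_t(x)\cdot\nabla_x\rho+u_t(y)\cdot\nabla_y\rho=\kappa\Delta_{x,y}\rho ,
\end{equation}
as one checks on products $f(x)h(y)$. This is again an advection-diffusion equation with a
divergence-free Lipschitz drift. Its solutions lie locally in time in $L^2_tH^1\cap H^1_tH^{-1}$
and satisfy the analogue of \eqref{eq:energy}. We write $\Sc_t[u]$ when the path needs to be shown.

Now let $(u_t)_{t\in\R}$ be the stationary velocity process, and let $\beta$ be an independent
two-sided Brownian motion. Conditionally on the velocity, define the Wiener integral
\begin{equation}\label{eq:g}
g=\int_{-\infty}^0S_{0,\tau}b\,\dee\beta_\tau .
\end{equation}
It converges because $\|S_{0,\tau}b\|\le e^{\kappa\tau}\|b\|$. Solutions of \eqref{eq:scalar} are
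given by $g_t=S_tg_0+\int_0^tS_{t,\tau}b\,\dee\beta_\tau$, so the law of $(u_0,g)$ is stationary.
Any stationary measure has velocity marginal $\mu$, and $S_tg_0\to0$ as $t\to\infty$. The same
formula thus shows that every stationary measure equals the law of $(u_0,g)$. This law is
$\mu^\kappa$.

\section{Proof of the two-point spectral gap}\label{sec:gap}

This section proves Theorem \ref{thm:gap}. Sections \ref{sec:commutator} and \ref{sec:separate}
are deterministic. The fluid equation enters in Section \ref{sec:coupling}, and the iteration is
carried out in Section \ref{sec:iterate}.

\subsection{A positive commutator for shear flows}\label{sec:commutator}

Call a smooth function $a:\R^d\to\mathbb C$ a \emph{symbol} if
$|\nabla^la(\xi)|\lesssim_l(1+|\xi|)^{-l}$ for all $l\ge0$, and define $a(D)e_k=a(k)e_k$. Let $\Psi$
be the set of finite sums of operators $f\mapsto e_n\,a(D)f$, where $n\in\Z^d$ and $a$ is a symbol.
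If $J\in\Psi$, then $J$ and $J^*$ are bounded on every Sobolev space $H^r(\T^d;\mathbb C)$.

\begin{lemma}\label{lem:bounded}
Let $J\in\Psi$ and $v\in\Hbf$. Then $\|[L_v,J]\|_{L^2\to L^2}\lesssim_J\|v\|_{\Hbf}$. If $v$ is a
trigonometric polynomial, then $[L_v,J]\in\Psi$.
\end{lemma}

\begin{proof}
Since $[L_v,e_na(D)]=\ii(v\cdot n)e_na(D)+e_n[L_v,a(D)]$, it is enough to treat $J=a(D)$.
Evaluating on $e_k$ gives
\[
[L_v,a(D)]=\sum_{n\neq0}e_n\,a_n(D),\qquad
a_n(\xi)=\ii\,(\hat v(n)\cdot\xi)\,\big(a(\xi)-a(\xi+n)\big).
\]
Each $a_n$ is a symbol, which proves the second claim. Moreover,
$|\xi|\,|a(\xi)-a(\xi+n)|\lesssim|n|$. This follows from the mean value theorem if $|\xi|\ge2|n|$,
and from boundedness of $a$ otherwise. The commutator therefore has norm
$\lesssim\sum_n|n||\hat v(n)|\lesssim\|v\|_{\Hbf}$.
\end{proof}

Let $\mathsf e_1,\dots,\mathsf e_d$ be the coordinate vectors. For $1\le j\le d$ let $j'$ be the next
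index in cyclic order, and define the shears
\[
v_j=\cos(x_{j'})\,\mathsf e_j,\qquad v_{d+j}=\sin(x_{j'})\,\mathsf e_j .
\]
We also set $v_0=0$.

\begin{lemma}[Positive commutator]\label{lem:positive}
There are $J_1,\dots,J_{2d}\in\Psi$ such that $\sum_{j=1}^{2d}[L_{v_j},J_j]$ is a Fourier multiplier
whose value at every $k\in\Z^d\setminus\{0\}$ is at least $\frac12$.
\end{lemma}

\begin{proof}
Choose a smooth, compactly supported $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,3]$ and
$r|\zeta'(r)|\le\frac1{2d}$. A slowly varying cutoff in the variable $\log r$ will do. For
$1\le j\le d$ put $F_j(z)=z_{j'}\zeta(|z|)$. Then
\begin{equation}\label{eq:F}
\partial_{j'}F_j\ge-\tfrac1{2d}\ \text{ on }\R^d,\qquad \partial_{j'}F_j(z)=1\ \text{ for }|z|\le3 .
\end{equation}
The function $\xi\mapsto F_j(\xi/\xi_j)$ vanishes when $|\xi_j|/|\xi|$ is small. Extended by zero to
$\{\xi_j=0\}$, it is smooth away from the origin and homogeneous of degree zero. It therefore
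agrees on $\{|\xi|\ge1\}$ with a symbol $a_j$. Set
\[
J_j=\ii\,e^{-\ii x_{j'}}a_j(D),\qquad J_{d+j}=\ii J_j .
\]
Then $[L_{v_j},J_j]+[L_{v_{d+j}},J_{d+j}]=[e^{\ii x_{j'}}\partial_j,J_j]$. Since
$e^{\ii x_{j'}}\partial_je_k=\ii k_je_{k+\mathsf e_{j'}}$ and
$J_je_k=\ii a_j(k)e_{k-\mathsf e_{j'}}$, this commutator multiplies $e_k$ by
\[
m_j(k)=k_j\big(a_j(k+\mathsf e_{j'})-a_j(k)\big).
\]
If $k_j=0$, then $m_j(k)=0$. Otherwise,
\[
m_j(k)=\int_0^1(\partial_{j'}F_j)\Big(\frac{k+\tau\mathsf e_{j'}}{k_j}\Big)\,\dee\tau\ge-\frac1{2d}.
\]
Given $k\ne0$, take $j$ with $|k_j|$ maximal. The argument of $\partial_{j'}F_j$ then has length at
most $\sqrt d+1<3$, so $m_j(k)=1$ by \eqref{eq:F}. Hence
$\sum_{j=1}^dm_j(k)\ge1-\frac{d-1}{2d}\ge\frac12$.
\end{proof}

\subsection{Short shears separate two-point functions}\label{sec:separate}

For a bounded operator $J$ on $L^2(\T^d;\mathbb C)$ and $\rho\in\Hc$, let $J$ act in the $x$ variable
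and put
\[
\Qc(J;\rho)=\operatorname{Re}\brak{J\rho,\rho}.
\]

\begin{lemma}\label{lem:forms}
Let $J\in\Psi$, let $(u_t)$ be a continuous path in $\Hbf$, and let $\rho_t=\Sc_t\rho$ with
$\rho\in\Hc$. Then, uniformly in $\kappa>0$ and in the path,
\[
\Big|\Qc(J;\rho_t)-\Qc(J;\rho)-\int_0^t\Qc([L_{u_\tau},J];\rho_\tau)\,\dee\tau\Big|
\lesssim_J\|\rho\|^2-\|\rho_t\|^2 .
\]
\end{lemma}

\begin{proof}
Both transport terms in \eqref{eq:twopoint} are skew-symmetric, and the one in $y$ commutes with
$J$. Hence, with $\nabla=\nabla_{x,y}$,
\[
\frac{\dee}{\dee t}\Qc(J;\rho_t)=\Qc([L_{u_t},J];\rho_t)
-\kappa\operatorname{Re}\brak{\nabla\rho_t,\nabla(J+J^*)\rho_t}.
\]
The last term is $O(\kappa\|\nabla\rho_t\|^2)$, by boundedness of $J+J^*$ on $H^1$ and Poincar\'e's
inequality. Integrate in time and use the energy identity.
\end{proof}

For $T>0$ define the pulse
\[
\theta(t)=\frac\pi2\sin\frac{\pi t}T,\qquad 0\le t\le T.
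\]
It vanishes at both endpoints, takes values in $[0,2]$, and has integral $T$. The next statement
says that $2d+1$ flows, which differ by strong short shears, cannot all carry a unit vector of
$\Hc$ close to the same unit vector.

\begin{proposition}\label{prop:separate}
For each $M\ge1$ there are $K\ge M$ and $T_0\in(0,1)$ with the following property. Let $\kappa>0$
and $0<T\le T_0$, and let $u^0,\dots,u^{2d}\in C([0,T];\Hbf)$ satisfy
\begin{equation}\label{eq:near}
\|u^j_t-K\theta(t)v_j\|_{\Hbf}\le M\qquad\text{for all }t\text{ and }j.
\end{equation}
Then for all $\rho,\varphi$ in the closed unit ball of $\Hc$,
\[
\min_{0\le j\le2d}\brak{\Sc_T[u^j]\rho,\varphi}\le1-T^2 .
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|\rho\|=1$. Put $\rho^j_t=\Sc_t[u^j]\rho$ and
$\ep=1-\min_j\brak{\rho^j_T,\varphi}\in[0,2]$. We must show that $\ep\ge T^2$. For all $j$ and
$t\le T$ we have $1\ge\|\rho^j_t\|\ge\|\rho_T^j\|\ge1-\ep$ and $\|\rho^j_T-\varphi\|^2\le2\ep$.
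Therefore
\begin{equation}\label{eq:deficit}
1-\|\rho^j_t\|^2\le2\ep,\qquad\|\rho^j_T-\rho^0_T\|\le2\sqrt{2\ep}.
\end{equation}

Suppose that $K\ge M$ and $KT\le1$. In this proof, implicit constants depend only on $d$ and
$\sigma$. Fix $j\ge1$ and let $I_j=[L_{v_j},J_j]$, which belongs to $\Psi$ by Lemma
\ref{lem:bounded}. Since $\|u^j_t\|_{\Hbf}\lesssim K$, Lemmas \ref{lem:bounded} and \ref{lem:forms}
applied to $I_j$ give
\[
\Qc(I_j;\rho^j_t)=\Qc(I_j;\rho)+O(KT+\ep),\qquad 0\le t\le T.
\]
Now apply the same lemmas to $J_j$, along $u^j$ and along $u^0$. By \eqref{eq:near},
\begin{align*}
\Qc(J_j;\rho^j_T)-\Qc(J_j;\rho)&=K\int_0^T\theta(t)\,\Qc(I_j;\rho^j_t)\,\dee t+O(MT+\ep)\\
&=KT\,\Qc(I_j;\rho)+O(K^2T^2+MT+\ep),\\
\Qc(J_j;\rho^0_T)-\Qc(J_j;\rho)&=O(MT+\ep).
\end{align*}
By \eqref{eq:deficit}, the two left-hand sides differ by $O(\sqrt\ep)$. Since $\rho$ has mean zero
in $x$, Lemma \ref{lem:positive} gives $\sum_j\Qc(I_j;\rho)\ge\frac12$. Subtracting and summing over
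$j$, we obtain
\[
\tfrac12KT\le C_0\big(K^2T^2+MT+\sqrt\ep\big)
\]
for some $C_0=C_0(d,\sigma)\ge1$. Choose $K=8C_0M$ and $T_0=1/(8C_0K)$. Then $C_0K^2T^2$ and $C_0MT$
are each at most $KT/8$, so $\sqrt\ep\ge KT/(4C_0)\ge T$.
\end{proof}

\subsection{Inserting shears into the fluid}\label{sec:coupling}

We first let the fluid run for one unit of time, so that it becomes regular. We then insert the
shears.

\begin{lemma}\label{lem:coupling}
For each $R>0$ there are $M\ge1$, $T\in(0,T_0]$ and $C\ge1$ with the following property, where $K$
and $T_0$ are attached to $M$ by Proposition \ref{prop:separate}. Let $u^0=(u_t)$ be the solution
started from any $u\in\Hbf$ with $V(u)\le R$. Then there are random paths
$u^1,\dots,u^{2d}\in C([0,1+T];\Hbf)$ and an event $\Omega_0$ with $\PP(\Omega_0)\ge\frac12$ such
that:
\begin{itemize}
\item[(a)] On $\Omega_0$, the paths $u^0,\dots,u^{2d}$ coincide on $[0,1]$ and at time $1+T$, and
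the paths $t\mapsto u^j_{1+t}$ satisfy \eqref{eq:near}.
\item[(b)] For every $j$ and every measurable $\Phi\ge0$ on $C([0,1+T];\Hbf)$,
\[
\E\,\Phi(u^j)\le C\big(\E\,\Phi(u^0)^2\big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:smoothing} there is $M_0=M_0(R)>0$ such that the event
\[
\Omega_0=\Big\{\sup_{1\le t\le2}\|u_t\|_{H^{\sigma_*}}\le M_0\Big\}
\]
has probability at least $\frac12$. Let $M=M_0+2$; this fixes $K$ and $T_0$. Let $\bar u_t$ be the
radial projection of $u_{1+t}$ onto the ball of radius $M_0$ in $H^{\sigma_*}$. On $\Omega_0$ we have
$\bar u_t=u_{1+t}$ for $0\le t\le1$.

Fix $j\ge1$ and consider, on $[0,T]$, the equation
\begin{equation}\label{eq:z}
\partial_tz+Az+B(\bar u,z)+B(z,\bar u)+\theta B(z,z)=0,\qquad z_0=Kv_j .
\end{equation}
We solve its mild form in the set of velocity paths $z\in C([0,T];H^\alpha)$ with
\begin{equation}\label{eq:ball}
\sup_{t\le T}\|z_t-Kv_j\|_{H^\alpha}\le1 .
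\end{equation}
By \eqref{eq:B2}, on this set the Duhamel map stays within $O(KT+K^2T^{1/4})$ of $Kv_j$ and has
Lipschitz constant $O(KT^{1/4})$. So for some deterministic $T\le T_0$, depending only on $R$, it
maps the set to itself and is a contraction. Its fixed point $z$ is a limit of Picard iterates.
Hence $z_t$ depends only on the noise up to time $1+t$.

Multiplying \eqref{eq:z} by $\theta$, we see that $w=\theta z$ is a mild solution of
\begin{equation}\label{eq:w}
\partial_tw+Aw+B(\bar u+w,\bar u+w)-B(\bar u,\bar u)=\theta'z,\qquad w_0=w_T=0 .
\end{equation}
Define an adapted control by $h_t=0$ for $t<1$ and $h_{1+t}=\theta'(t)\,Q^{-1}z_t$ for $0\le t\le T$.
By Assumption \ref{ass:noise}, $\|Q^{-1}z_t\|\lesssim\|z_t\|_{H^\alpha}$. So \eqref{eq:ball} gives
$\int_0^{1+T}\|h_t\|^2\,\dee t\le C_R$ for a deterministic constant $C_R$. Let
\[
\mathcal E=\exp\Big(-\int_0^{1+T}\brak{h_t,\dee W_t}-\frac12\int_0^{1+T}\|h_t\|^2\,\dee t\Big),
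\qquad\text{so that}\qquad\E\,\mathcal E^{-1}\le e^{C_R}.
\]
By Girsanov's theorem \cite[Theorem 10.14]{DPZ}, $W_t+\int_0^th_\tau\,\dee\tau$ is a cylindrical
Wiener process under the probability measure $\mathcal E\,\dee\PP$. Let $u^j$ be the solution of the
fluid equation driven by this process and started from $u$. Its law under $\mathcal E\,\dee\PP$ is
the law of $u^0$ under $\PP$. By Cauchy--Schwarz,
\[
\E\,\Phi(u^j)\le\big(\E\,\mathcal E^{-1}\big)^{1/2}\big(\E\,\mathcal E\,\Phi(u^j)^2\big)^{1/2}
\le e^{C_R/2}\big(\E\,\Phi(u^0)^2\big)^{1/2}.
\]
This proves (b), the case $j=0$ being immediate.

On $\Omega_0$, equation \eqref{eq:w} and pathwise uniqueness show that $u^j=u^0$ on $[0,1]$ and that
\[
u^j_{1+t}=u_{1+t}+\theta(t)z_t\qquad\text{for }0\le t\le T.
\]
Thus $u^j_{1+T}=u_{1+T}$, and $\|u^j_{1+t}-K\theta(t)v_j\|_{\Hbf}\le M_0+2=M$ by \eqref{eq:ball}.
For $j=0$ this bound holds by the definition of $\Omega_0$. This proves (a).
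\end{proof}

\subsection{Completing the proof}\label{sec:iterate}

For measurable $F:\Hbf\to\Hc$ with $\|F(u)\|\lesssim1+V(u)$, define
\[
\Tc_tF(u)=\E_u\big[\Sc_t^*F(u_t)\big].
\]
By the Markov property, $\Tc_{t+\tau}=\Tc_t\Tc_\tau$. Also $\|\Tc_tF(u)\|\le\E_u\|F(u_t)\|$.

\begin{lemma}\label{lem:onestep}
For each $R>0$ there are $t_*\in[1,2]$ and $\delta\in(0,1)$, independent of $\kappa$, with the
following property. If $G:\Hbf\to\Hc$ is measurable and $\sup\|G\|\le1$, then
\[
\|\Tc_{t_*}G(u)\|\le1-\delta\qquad\text{whenever }V(u)\le R .
\]
\end{lemma}

\begin{proof}
Take $T$, $\Omega_0$ and the paths $u^j$ from Lemma \ref{lem:coupling}, and let $t_*=1+T$. Fix a unit
vector $\rho\in\Hc$. For a path $v\in C([0,t_*];\Hbf)$ put
\[
\Phi(v)=1-\brak{\Sc_{t_*}[v]\rho,G(v_{t_*})}\in[0,2].
\]
On $\Omega_0$, the vectors $\Sc_1[u^j]\rho$ and $G(u^j_{t_*})$ do not depend on $j$, and they lie in
the unit ball. Proposition \ref{prop:separate}, applied on $[1,t_*]$, gives
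$\max_j\Phi(u^j)\ge T^2$ on $\Omega_0$. By Lemma \ref{lem:coupling}(b) and $\Phi^2\le2\Phi$,
\[
\tfrac12T^2\le\sum_{j=0}^{2d}\E\,\Phi(u^j)\le(2d+1)\,C\,\big(2\,\E\,\Phi(u^0)\big)^{1/2}.
\]
So $1-\brak{\rho,\Tc_{t_*}G(u)}=\E\,\Phi(u^0)\ge\delta$ for some $\delta=\delta(R)\in(0,1)$. Take the
supremum over $\rho$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gap}}]
Let $\lambda=e^{-\nu}$ and $R=2C_1/(1-\lambda)$, with $C_1$ from \eqref{eq:drift}. Take $t_*$ and
$\delta$ from Lemma \ref{lem:onestep}, and let $\eta=\delta/(2C_1)$.

Suppose that $\|F\|\le1+\eta V$ pointwise. Write $F=G+\eta VG$, where $\|G\|\le1$. By Lemma
\ref{lem:onestep} and \eqref{eq:drift},
\[
\|\Tc_{t_*}F\|\le1-\delta\mathbf 1_{\{V\le R\}}+\eta(\lambda V+C_1)\le
\begin{cases}
1-\frac\delta2+\lambda\eta V&\text{if }V\le R,\\[2pt]
1+\frac{1+\lambda}2\,\eta V&\text{if }V>R.
\end{cases}
\]
In both cases the right-hand side is at most $\vartheta\,(1+\eta V)$, where
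\[
\vartheta=\max\Big\{1-\frac\delta2,\ \lambda,\ \frac{1+\frac{1+\lambda}2\eta R}{1+\eta R}\Big\}<1 .
\]

Now let $F$ be constant, equal to a unit vector $\varphi\in\Hc$. Write $t=nt_*+\tau$ with
$0\le\tau<t_*$. Since $\|\Tc_\tau F\|\le1$, iteration gives
\[
\|\E_u\Sc_t^*\varphi\|=\|\Tc_{t_*}^n\Tc_\tau F(u)\|\le\vartheta^n(1+\eta V(u)).
\]
None of $t_*,\eta,\vartheta$ depends on $\kappa$, so \eqref{eq:gap} follows by taking adjoints.
Finally, $\brak{S_tf,h}^2=\brak{\Sc_t(f\otimes f),h\otimes h}$, which gives \eqref{eq:correlation}.
\end{proof}

\section{Proof of Batchelor's law}\label{sec:batchelor}

We now deduce Theorem \ref{thm:batchelor}. As in \cite[Section 3]{BBPS}, we reduce everything to
time integrals of $S_tb$. Throughout this section $(u_t)$ is stationary, and
$\|X\|_{L^p_\omega}=(\E|X|^p)^{1/p}$.

Let $|\cdot|_*$ be either $\|\Pi_{\le N}\cdot\|$ or $\|\cdot\|_{H^s}$. Conditionally on the velocity,
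the coefficients of \eqref{eq:g} in the real Fourier basis are centered Gaussians. It\^o's isometry
gives
\[
\E_\beta|g|_*^2=\int_0^\infty|S_{0,-t}b|_*^2\,\dee t .
\]
Minkowski's inequality in the sum over coefficients gives
$(\E_\beta|g|_*^{2p})^{1/p}\lesssim_p\E_\beta|g|_*^2$. By stationarity, $S_{0,-t}b$ has the same law
as $S_tb$. Using Jensen's inequality on the left and Minkowski's inequality in $t$ on the right, we
obtain
\begin{equation}\label{eq:reduction}
\int_0^\infty\E|S_tb|_*^2\,\dee t\ \le\ \big(\E_{\mu^\kappa}|g|_*^{2p}\big)^{1/p}
\ \lesssim_p\ \int_0^\infty\big\||S_tb|_*^2\big\|_{L^p_\omega}\,\dee t .
\end{equation}

\subsection{Upper bound in the inertial range}

\begin{lemma}\label{lem:upper}
For all $\kappa>0$, $N\ge2$ and $p\in[1,\infty)$, we have
$\big(\E_{\mu^\kappa}\|\Pi_{\le N}g\|^{2p}\big)^{1/p}\lesssim_p\chi\log N$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:correlation} against $\mu$, and sum over the $O(N^d)$ real Fourier modes $h$
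with wavenumber at most $N$. This gives
\begin{equation}\label{eq:lowmodes}
\E\|\Pi_{\le N}S_tb\|^2\lesssim\chi N^de^{-\gamma t}.
\end{equation}
If random variables satisfy $0\le X_t\le\chi$ and $\E X_t\lesssim\chi N^de^{-\gamma t}$, then
$\E X_t^p\le\chi^{p-1}\E X_t$, and so
\begin{equation}\label{eq:log}
\int_0^\infty\|X_t\|_{L^p_\omega}\,\dee t
\lesssim\chi\int_0^\infty\min\big(1,N^de^{-\gamma t}\big)^{1/p}\,\dee t
=\chi\,\frac{d\log N+p}{\gamma}.
\end{equation}
Apply this to $X_t=\|\Pi_{\le N}S_tb\|^2$ and use \eqref{eq:reduction}.
\end{proof}

\subsection{Lower bound in the inertial range}

As observed in \cite{BBPS}, the lower bound reflects the fact that a Lipschitz flow increases
gradients at most exponentially. A first moment of the Lipschitz norm is enough. Let
$\Lambda=1+\int\|\nabla u\|_{L^\infty}\,\dee\mu$, which is finite by Lemma \ref{lem:moments}.

\begin{lemma}\label{lem:lower}
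There is $N_0=N_0(b,\Lambda)\ge2$ such that, for $N_0\le N\le\kappa^{-1/2}$ and $p\in[1,\infty)$,
\[
\big(\E_{\mu^\kappa}\|\Pi_{\le N}g\|^{2p}\big)^{1/p}\ge\frac{\chi\log N}{32\Lambda}.
\]
\end{lemma}

\begin{proof}
Choose $n$ so that $b'=\Pi_{\le n}b$ satisfies $\|b-b'\|\le\frac14\sqrt\chi$. Then
$\|b'\|^2\ge\frac{15}{16}\chi$ and $\|\nabla b'\|^2\le n^2\chi$. Let $t_N=(\log N)/(4\Lambda)$. By
Markov's inequality, with probability at least $\frac12$,
\[
\int_0^{t_N}\|\nabla u_t\|_{L^\infty}\,\dee t\le\tfrac12\log N .
\]
Work on this event and let $t\le t_N$. The energy estimate
$\frac{\dee}{\dee t}\|\nabla S_tb'\|^2\le2\|\nabla u_t\|_{L^\infty}\|\nabla S_tb'\|^2$ gives
$\|\nabla S_tb'\|^2\le n^2N\chi$. By \eqref{eq:energy} and $\kappa\le N^{-2}$,
\begin{align*}
\|\Pi_{\le N}S_tb'\|^2
&\ge\|b'\|^2-2\kappa\int_0^t\|\nabla S_\tau b'\|^2\,\dee\tau-N^{-2}\|\nabla S_tb'\|^2\\
&\ge\chi\Big(\frac{15}{16}-\frac{n^2(2t_N+1)}N\Big).
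\end{align*}
This is at least $\frac9{16}\chi$ once $N\ge N_0(n,\Lambda)$. Since $S_t$ is a contraction,
$\|\Pi_{\le N}S_tb\|\ge(\frac34-\frac14)\sqrt\chi$. The left-hand side of \eqref{eq:reduction} is
therefore at least $\frac12\cdot t_N\cdot\frac\chi4$.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} prove \eqref{eq:inertial}.

\subsection{Upper bound in the dissipative range}

\begin{lemma}\label{lem:dissipative}
If $b$ is smooth and $\kappa\in(0,\frac14]$, then \eqref{eq:dissipative} holds.
\end{lemma}

\begin{proof}
First let $s=0$, and put $N=\kappa^{-1/2}\ge2$. Since
$\kappa\|\nabla f\|^2\ge\|f\|^2-\|\Pi_{\le N}f\|^2$, the energy identity and \eqref{eq:lowmodes} give
\[
\frac{\dee}{\dee t}\E\|S_tb\|^2+2\,\E\|S_tb\|^2\lesssim\chi N^de^{-\gamma t}.
\]
As $\gamma\le1$, it follows that $\E\|S_tb\|^2\lesssim\chi N^de^{-\gamma t}$. By \eqref{eq:log},
\begin{equation}\label{eq:L2}
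\int_0^\infty\big\|\|S_tb\|^2\big\|_{L^p_\omega}\,\dee t\lesssim_p\chi|\log\kappa|
\qquad\text{for every }p\in[1,\infty).
\end{equation}
With \eqref{eq:reduction}, this settles the case $s=0$.

Now let $s>0$ and $m=\lceil s\rceil$. Then $m<\sigma-\frac d2$, so $\Hbf\subset C^m$. Put
$f_t=S_tb$ and $y_t=\|f_t\|_{H^m}^2$. Differentiate the equation for $f_t$ $m$ times and pair with
$\nabla^mf_t$. The transport term with $m+1$ derivatives on $f_t$ vanishes by incompressibility, and
we get
\[
\dot y_t+y_t+2\kappa\|f_t\|_{H^{m+1}}^2\le\Gamma_t\,y_t,\qquad\Gamma_t=1+C\|u_t\|_{C^m}.
\]
For any $\Gamma>0$ we have $\Gamma|k|^{2m}\le\kappa|k|^{2m+2}+\kappa^{-m}\Gamma^{m+1}$, as one sees
by comparing $\kappa|k|^2$ with $\Gamma$. Hence
$\dot y_t+y_t\le\kappa^{-m}\Gamma_t^{m+1}\|f_t\|^2$, and
\[
y_t\le e^{-t}\|b\|_{H^m}^2+\kappa^{-m}\int_0^te^{-(t-\tau)}\,\Gamma_\tau^{m+1}\|f_\tau\|^2\,\dee\tau .
\]
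The process $\Gamma_t$ is stationary, and it has all moments by Lemma \ref{lem:moments}. By
Minkowski's and H\"older's inequalities, followed by \eqref{eq:L2},
\[
\int_0^\infty\|y_t\|_{L^p_\omega}\,\dee t
\le\|b\|_{H^m}^2+\kappa^{-m}\big\|\Gamma_0^{m+1}\big\|_{L^{2p}_\omega}
\int_0^\infty\big\|\|f_\tau\|^2\big\|_{L^{2p}_\omega}\,\dee\tau
\lesssim_{p,m,b}\kappa^{-m}|\log\kappa| .
\]
By \eqref{eq:reduction}, the bound \eqref{eq:dissipative} holds with $m$ in place of $s$. Finally,
$\|g\|_{H^s}\le\|g\|^{1-s/m}\|g\|_{H^m}^{s/m}$, so H\"older's inequality gives
\eqref{eq:dissipative} for $s$.
\end{proof}

This finishes the proof of Theorem \ref{thm:batchelor}.

\end{document}
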